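# Well-posedness and numerical analysis of nonlocal fracture models with sharp bond breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the peridynamic model of Silling and Askari a bond fails completely and permanently at the instant its stretch reaches a critical value. The available existence and convergence theory requires this rule to be smoothed. We treat the rule itself, in two and three dimensions. The model is not well posed: a dense set of data has no solution on any time interval, and some data have two solutions. It is generically well posed: a dense $G_\delta$ set of square integrable data has exactly one solution, which is the limit of the standard meshfree scheme and of the smoothed models. We then let the critical stretch depend on bond length and cut off the force in bonds crushed to nearly zero length. For almost every continuous dependence, all $C^{0,\gamma}$ data have a unique global solution, and the meshfree scheme with randomly placed nodes converges at the rate $h^{\gamma-o(1)}$.

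**Key words.** Peridynamics, bond breaking, well-posedness, meshfree approximation, Hölder space

**AMS subject classifications.** 74A70, 74R10, 34A36, 65R20

## 1. Introduction

Peridynamics describes a solid through forces carried by bonds between nearby points [20]. Its basic fracture model is the prototype microelastic brittle material of Silling and Askari [21]. A bond is a linear spring until its stretch first reaches a value $s_c$, and it carries no force afterwards. This rule and the meshfree scheme of [21] are among the most widely used tools of the subject, see [19]. The force depends discontinuously on the history of the motion. To our knowledge it has remained open whether the continuum equation has a solution, whether the solution is unique, and whether the scheme converges.

In this work we answer these questions for the unmodified model. Existence and uniqueness both fail in general (Theorem 1). Both hold for generic data, and for generic loads applied to a fixed subcritical initial state (Theorem 2). For such data the meshfree scheme converges, together with its set of broken bonds (Theorem 6). We also show that the exceptional data can be removed while keeping the failure abrupt. Let $s_c$ depend on bond length and apply the customary cutoff at total compression. Then an arbitrarily small continuous perturbation of $s_c$ gives global well-posedness for all Hölder data (Theorem 5), with a convergence rate (Theorem 7).

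Our starting point is the analysis of smooth double well models by Jha and Lipton [11]. They treat the evolution as an ordinary differential equation in Hölder space, estimate the force at nearby points by translating each bond, and compare the solution with piecewise constant fields through a Lipschitz bound. Their bounds hold bond by bond and use derivatives of the potential. Here no such bound holds for a single bond. We recover it after integration over the horizon, by estimating the measure of the bonds that are close to failure. This measure is small for piecewise constant displacements. It is also small for every Hölder displacement if the graph of $s_c$ is sufficiently spread out.

The closest earlier results concern continuous relaxations of the rule. Emmrich and Puhst [6] and Du, Tao and Tian [5] proved well-posedness when bonds weaken gradually. Other continuous laws are studied in [2, 12, 13, 14]. Pflug, Stingl and Zetzmann [18] recently proved convergence of the meshfree scheme for the model of [5]. Their Lipschitz constants diverge as the relaxation is removed, and they explicitly leave that limit aside. Theorem 2 identifies the limit for generic data.

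Several ideas are borrowed from other fields. Generic uniqueness by Baire category goes back to Orlicz [17]. Transversality to a threshold is used for relay hysteresis in [8]. Irregular paths restore uniqueness for differential equations in [3, 4], and the second order form of Newton's law is used to absorb logarithmic losses in [15]. Proposition 3 is a uniform variant of results on graphs of prevalent functions [1, 7]. Our counterexamples follow the patterns of Norton's dome [16] and Yablo's paradox [22].

Section 2 introduces the model and states the existence results. Section 3 treats the meshfree scheme. The Hölder theory is proved in section 4, the generic theory in section 5, and the counterexamples in section 6. Section 7 summarizes the results and their limits.

## 2. Bond breaking model and existence of a solution

Let $D\subset\mathbb R^d$, $d=2,3$, be a bounded open set with Lipschitz boundary, not necessarily connected. Fix a horizon $\epsilon>0$ and a time $T>0$. We write $\xi=y-x$, and the set of bonds is
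$$\mathcal B=\{(x,y)\in D\times D:0<|\xi|<\epsilon\}.$$
A *motion* is a Borel map $u:[0,T]\times D\to\mathbb R^d$ whose trajectories $u(\cdot,x)$ are bounded and right continuous. We set
$$\|u\|_Y=\int_D\sup_t|u(t,x)|\,dx,\qquad \|u\|_t=\sup_{\tau\le t,\ x\in D}|u(\tau,x)|.$$

### 2.1. Nonlocal force

The critical stretch is a positive function $s_c\in C[0,\epsilon]$, and $R=1+s_c$. The deformed bond and its margin to failure are
$$z_u(t,x,y)=\xi+u(t,y)-u(t,x),\qquad m_u(t,x,y)=R(|\xi|)|\xi|-\sup_{\tau\le t}|z_u(\tau,x,y)|.$$
The damage factor $\mu_u$ equals $1$ on bonds with $m_u>0$, which we call intact. It equals $0$ on all other pairs. For $0\le\kappa<1$ let
$$\Phi_\kappa(p)=(|p|-1)\frac{p}{\max(|p|,\kappa)},\qquad \Phi_0(0)=0.$$
With density and micromodulus scaled to one, the forces are
$$f_u=\mu_u\,\Phi_\kappa(z_u/|\xi|),\qquad F(u)(t,x)=\int_Df_u(t,x,y)\,dy.$$
Note that $|f_u|\le C_0:=\max(1,\max s_c)$. The *original model* of [21] has constant $s_c$ and $\kappa=0$.

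The initial value problem is
$$\ddot u=F(u)+b,\qquad u(0)=u_0,\qquad \dot u(0)=v_0,\tag{2.1}$$
with $\mathbb R^d$-valued data $X=(u_0,v_0,b)$ in
$$\mathcal X=L^2(D)\times L^2(D)\times L^2((0,T)\times D).$$
Put $\mathcal Ig(t)=\int_0^t(t-\tau)g(\tau)\,d\tau$ and $a_X=u_0+tv_0+\mathcal Ib$. A *solution* is a motion with $u=a_X+\mathcal IF(u)$ for almost every $x$ and all $t$.

We use Grönwall's inequality in the following form, obtained by iteration. If $\phi$ is bounded and $\psi\ge0$ is nondecreasing, then
$$\phi\le\psi+K\mathcal I\phi\quad\Longrightarrow\quad\phi(t)\le\psi(t)\cosh(t\sqrt K).\tag{2.2}$$

### 2.2. Existence for the original model

**Theorem 1. Failure of existence and uniqueness.** *Consider the original model on any body $D$.*

*(a) The data that have no solution on any interval $[0,T']$, $T'>0$, are dense in $\mathcal X$.*

*(b) There are bounded data with two different solutions on some interval $[0,T']$. When $D$ is a suitable union of two cubes, these data are $C^{0,1/4}$ in $x$, uniformly in $t$.*

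To state stability we need approximate solutions. The measure of the bonds near a discontinuity of the force law is
$$M_v(t,\rho)=\big|\{(x,y)\in\mathcal B:\min(|m_v|,|z_v|)(t,x,y)\le\rho\}\big|.$$
A motion $v$ is a *$\rho$-solution for $X$, with force $G$*, if $G$ is bounded and measurable and, for all $t$,
$$\|v-a_X-\mathcal IG\|_Y\le\rho,\qquad \|G(t)-F(v)(t)\|_{L^1}\le\rho+3C_0M_v(t,\rho).\tag{2.3}$$
A $\rho$-solution for $X'$ is a $(\rho+\|a_X-a_{X'}\|_Y)$-solution for $X$.

Definition (2.3) covers the solutions of any model whose bond force is bounded by $2C_0$ and agrees with $f_v$ where $\min(|m_v|,|z_v|)>\rho$. The relaxed model of [5, 18] is of this kind, with $\rho\to0$ as its transition zones shrink to the stretches $s_c$ and $-1$.

We call $u\in L^2(D;H^2(0,T))$ *regular* if there are a finite Borel partition of $D$ and constants $0<R''\le R'<R$ such that
$$R''|y-x|\le|z_u(t,x,y)|\le R'|y-x|\tag{2.4}$$
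for all $t$ and all $x,y$ in the same piece. An initial state $(u_0,v_0)$ is *subcritical* if the constant motion $u_0$ is regular and $v_0$ is Lipschitz on each piece. Examples are pairs of step functions, and $u_0=0$ with any Lipschitz $v_0$.

**Theorem 2. Well-posedness for generic data.** *For the original model there is a dense $G_\delta$ set $\mathcal G\subset\mathcal X$ with the following properties.*

*(a) Each $X\in\mathcal G$ has exactly one solution $u$ on $[0,T]$, and $M_u(t,0)=0$ for all $t$.*

*(b) Let $X_j\to X\in\mathcal G$ and $\rho_j\to0$. Let $v_j$ be a $\rho_j$-solution for $X_j$ with force $G_j$. Then $\|v_j-u\|_Y\to0$ and, uniformly in $t$,*
$$\|G_j-F(u)\|_{L^1(D)}+\|\mu_{v_j}-\mu_u\|_{L^1(\mathcal B)}+M_{v_j}(t,\rho_j)\to0.$$

*(c) For every subcritical $(u_0,v_0)$, the loads $b$ with $(u_0,v_0,b)\in\mathcal G$ form a dense $G_\delta$ subset of $L^2((0,T)\times D)$.*

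**Remark.** *In [21] a bond breaks on reaching $s_c$. Later authors often require it to exceed $s_c$, see [19]. Theorem 1(a) uses the convention of [21]. Theorems 1(b) and 2 hold for both conventions, because ties occur there only on null sets and solutions for either convention are $0$-solutions.*

### 2.3. Existence in Hölder space

Let $\Lambda(\ell)=1+\log(1/\ell)$ for $0<\ell\le1$. We call $s\in C[0,\epsilon]$ *diffuse* if there is a constant $C$ such that
$$|\{r\in I:s(r)\in I'\}|\le C\ell^2\Lambda(\ell)\tag{2.5}$$
for every $\ell\le1$ and all intervals $I\subset[0,\epsilon]$, $I'\subset\mathbb R$ of length at most $\ell$.

**Proposition 3. Almost every critical stretch is diffuse.** *There is a random $\zeta\in C[0,\epsilon]$, with $|\zeta|\le1$ and compactly supported law, such that for every $s_0\in C[0,\epsilon]$ and $\alpha>0$ the function $s_0+\alpha\zeta$ is almost surely diffuse.*

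Thus diffuse functions are prevalent in the sense of [10]. In particular they approximate every constant uniformly.

Now let $\kappa\in(0,1)$, so that $\Phi_\kappa$ is Lipschitz. A cutoff at total compression is also required in [5, 18]. Consider two bonds of equal reference length whose deformed vectors differ by at most $\delta$ up to time $t$. Their margins $m,m'$ differ by at most $\delta$, so their forces satisfy
$$|f-f'|\le C\min(1,\delta/|\xi|)+C_0\mathbf 1_{\{|m|\le\delta\}}.\tag{2.6}$$
Define
$$\omega_u(t,\ell)=\ell+\sup\{|u(\tau,x)-u(\tau,x')|:\tau\le t,\ |x-x'|\le\ell\}.$$

**Proposition 4. Lipschitz bounds at a given length scale.** *Let $s_c$ be diffuse and $\kappa>0$. There is $L$ such that for all bounded motions $u,v$, all $\ell\in(0,1]$, $\delta\ge0$ and $|x-x'|\le\ell$,*
$$|\{y:(x,y)\in\mathcal B,\ |m_u(t,x,y)|\le\delta\}|\le L\Lambda(\ell)\big(\delta+\omega_u(t,\ell)\big),\tag{2.7}$$
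$$|F(u)(t,x)-F(v)(t,x)|\le L\Lambda(\ell)\big(\|u-v\|_t+\omega_u(t,\ell)\big),\tag{2.8}$$
$$|F(u)(t,x)-F(u)(t,x')|\le L\Lambda(\ell)\,\omega_u(t,\ell).\tag{2.9}$$

We write $\Gamma(\ell)=\exp(C\sqrt{\Lambda(\ell)})$. Here $C$ may change from line to line and may depend on the model, on $T$ and on the data. Note that $\Gamma(\ell)$ grows more slowly than any power of $1/\ell$.

**Theorem 5. Well-posedness for all Hölder data.** *Let $s_c$ be diffuse, $\kappa>0$ and $\gamma\in(0,1]$. Suppose that $u_0,v_0\in C^{0,\gamma}(D)$ and $\sup_t\|b(t)\|_{C^{0,\gamma}}<\infty$. Then (2.1) has exactly one solution $u$ on $[0,T]$, and*
$$\omega_u(T,\ell)\le\ell^\gamma\Gamma(\ell).\tag{2.10}$$
*If $v$ is a solution whose data differ from those of $u$ by at most $\rho\in(0,1]$ in the supremum norm, then $\|u-v\|_{L^\infty}\le\rho\,\Gamma(\rho)$.*

The proofs are given in sections 4 to 6. We first apply these results to the discrete problem.

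## 3. Meshfree approximation

### 3.1. Discretization

Let $U_i$ be the nonempty intersections of $D$ with the half-open cubes of a grid of side $h\le1$. Their diameter is at most $2h$. Choose nodes $x_i\in U_i$, and let $P_h$ denote averaging over cells. Let $t^k=k\Delta t$, with $T/\Delta t$ an integer. The scheme of [21], written as a first order system, is
$$\hat v_i^{k+1}=\hat v_i^k+\Delta t\,(\hat F_i^k+b_i^k),\qquad \hat u_i^{k+1}=\hat u_i^k+\Delta t\,\hat v_i^{k+1},$$
$$\hat F_i^k=\sum_j|U_j|\,f_{\hat u}(t^k,x_i,x_j).$$
The initial values are $P_hu_0$ and $P_hv_0$, and $b_i^k$ is the mean of $b$ over $[t^k,t^{k+1})\times U_i$. The functions $\hat u,\hat v,\hat F$ are extended as constants on these sets. We put $\hat\mu(t,x,y)=\mu_{\hat u}(t,x_i,x_j)$ on $U_i\times U_j$.

Summation gives $\hat u_i^k=\hat u_i^0+t^k\hat v_i^0+\Delta t\sum_{n<k}(t^k-t^n)(\hat F_i^n+b_i^n)$. Hence
$$|\hat u-P_ha_X-\mathcal I\hat F|\le C\Delta t\Big(1+|P_hv_0|+\int_0^T|P_hb|\,dt\Big).\tag{3.1}$$

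### 3.2. Convergence results

**Theorem 6. Convergence for the original model.** *Let $X\in\mathcal G$. For any choice of nodes, as $h,\Delta t\to0$,*
$$\sup_t\big(\|\hat u-u\|_{L^2(D)}+\|\hat v-\dot u\|_{L^2(D)}+\|\hat\mu-\mu_u\|_{L^1(\mathcal B)}\big)\to0.$$

**Theorem 7. Rate of convergence for Hölder data.** *Under the hypotheses of Theorem 5, draw the nodes independently and uniformly from their cells. With probability at least $1-h$, for every $\Delta t\le h$,*
$$\max_{i,k}\big(|\hat u_i^k-u(t^k,x_i)|+|\hat v_i^k-\dot u(t^k,x_i)|\big)\le h^\gamma\Gamma(h).$$

### 3.3. Error analysis for the original model

Let $x\in U_i$ and $y\in U_j$. Replacing $(x,y)$ by $(x_i,x_j)$ changes $\xi$ and $z_{\hat u}$ by at most $4h$, and the margin by at most $4(1+R)h$. The pairs with $|\xi|\le4h$ or $\big||\xi|-\epsilon\big|\le4h$ have measure $O(h)$. For all others, either both pairs are bonds or neither is.

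If also $\min(|m_{\hat u}|,|z_{\hat u}|)>\sqrt h$ at $(x,y)$ and $h$ is small, the two damage factors agree. The two forces then differ by at most $Ch/|\xi|+8\sqrt h$. Therefore
$$\|\hat F-F(\hat u)\|_{L^1}\le C\sqrt h+2C_0M_{\hat u}(t,\sqrt h),\qquad \|\hat\mu-\mu_{\hat u}\|_{L^1}\le Ch+M_{\hat u}(t,\sqrt h).$$
By (3.1), $\hat u$ is a $\rho$-solution with force $\hat F$ and
$$\rho=C(\sqrt h+\Delta t)+\|P_ha_X-a_X\|_Y\to0.$$
Theorem 2(b) gives $\hat\mu\to\mu_u$ and $\hat F\to F(u)$ in $L^1$, uniformly in time. The forces are bounded, so they also converge in $L^2$. Theorem 6 now follows from (3.1) and the identity $\hat v(t^k)=P_hv_0+\int_0^{t^k}(\hat F+P_hb)\,dt$. ∎

### 3.4. Error analysis for Hölder data

**Consistency.** Let $\bar u(t)=u(h\lfloor t/h\rfloor)$. Then $\|\bar u-u\|_T\le Ch$ and $\omega_{\bar u}\le\omega_u$. As $t$ and $n$ vary, there are only $O(h^{-2})$ different functions $g(x,y)$ of the form
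$$f_{\bar u}(t,x,y)\qquad\text{or}\qquad\mathbf 1_{\mathcal B}\mathbf 1_{\{|m_{\bar u}(t,x,y)|\le nh\}},\quad n\in\mathbb N,\ n\le1+1/h.$$

Condition on $x_i$. The variables $|U_j|g(x_i,x_j)$, $j\ne i$, are independent, and the squares of their bounds sum to at most $Ch^d$. By Hoeffding's inequality [9], their sum deviates from its mean by more than $\eta$ with probability at most $C\exp(-c\eta^2/h^d)$. The cell $U_i$ contributes $O(h^d)$. A union bound shows that, with probability at least $1-h$,
$$\Big|\sum_j|U_j|g(x_i,x_j)-\int_Dg(x_i,y)\,dy\Big|\le Ch\Lambda(h)\quad\text{for all }i\text{ and }g.\tag{3.2}$$

**Stability.** Assume (3.2) and put
$$E(t)=\omega_u(T,h)+\sup_{\tau\le t}\max_i|\hat u(\tau,x_i)-u(\tau,x_i)|.$$
The bonds between nodes in $\hat u$ and $\bar u$ differ by at most $\delta=CE(t)\ge h$ up to time $t$. We sum (2.6) over $j$, with $m=m_{\bar u}$.

The first term contributes at most $C\delta$. Indeed, the cells with $|x_j-x_i|<2h$ have total volume $O(h^d)$, and on the others $|y-x_i|\le2|x_j-x_i|$.

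For the second term, suppose $\delta\le1$ and round $\delta$ up to a multiple of $h$. Then (3.2) and (2.7) bound it by $C\Lambda(h)\delta$. The same bound is trivial if $\delta>1$.

Next, (3.2) replaces the quadrature of $f_{\bar u}$ by $F(\bar u)$, and (2.8) replaces $F(\bar u)$ by $F(u)$. We obtain
$$|\hat F(t,x_i)-F(u)(t,x_i)|\le C\Lambda(h)E(t).\tag{3.3}$$
By (3.1),
$$E\le Ch^\gamma+\omega_u(T,h)+C\Lambda(h)\mathcal IE.$$
Hence $E(T)\le h^\gamma\Gamma(h)$ by (2.2) and (2.10). Integrating (3.3) once gives the velocity estimate and proves Theorem 7. ∎

## 4. Lipschitz bounds and existence of Hölder solutions

### 4.1. Proof of Proposition 3

Let $\ell_k=2^{-2^k}$. Let $\zeta_k$ be the piecewise linear interpolant of random values on the grid $\ell_k\mathbb Z$, where all values at all levels are independent and uniform on $[-1,1]$. Put $\zeta=\sum_{k\ge1}2^{-k}\zeta_k$. Its law is carried by a continuous image of a product of compact intervals. For each $r$, the variable $\zeta_k(r)$ has density at most $1$, since one interpolation weight is at least $1/2$.

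Let $s=s_0+\alpha\zeta$, and let $I,I'$ be dyadic intervals of length $\ell=2^{-n}$. Choose $k$ with $3n\le2^k<6n$, so that $\ell_k\le\ell^3$. Condition on all $\zeta_j$ with $j\ne k$.

For each interval $J\subset I$ of the $k$th grid, set
$$Z_J=|\{r\in J\cap[0,\epsilon]:s(r)\in I'\}|.$$
Then $0\le Z_J\le\ell^3$ and $\sum_J\mathbb EZ_J\le6n\ell^2/\alpha$. The $Z_J$ with even index are independent, as are those with odd index. Let $Z$ be either of the two sums. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\,e^{Z/\ell^3}\le e^{12n/(\alpha\ell)},\qquad\text{so}\qquad\mathbb P\big(Z>(12n/\alpha+1)\ell^2\big)\le e^{-1/\ell}.$$
Only $O(\ell^{-2})$ pairs $I,I'$ are relevant. The Borel–Cantelli lemma gives (2.5) almost surely for all sufficiently small dyadic intervals. Covering by such intervals gives the general case. ∎

### 4.2. Proof of Proposition 4

To prove (2.7), replace $\delta$ by $\delta+\omega_u(t,\ell)$, so that $\delta\ge\omega_u(t,\ell)\ge\ell$. Fix a unit vector $e$. Let $Z$ be the set of $r\in(0,\epsilon)$ with $x+re\in D$ and $|m_u(t,x,x+re)|\le\delta$. Put $Z_j=Z\cap[j\ell,(j+1)\ell]$.

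Let $j\ge1$ and $r,r'\in Z_j$. The two deformed bonds differ by at most $\omega_u(t,\ell)$ up to time $t$, so $|R(r)r-R(r')r'|\le3\delta$. It follows that
$$|s_c(r)-s_c(r')|\le\frac{3\delta+\ell\max R}{j\ell}\le\frac{C\delta}{j\ell}.$$
Since $\delta\ge\ell$ and $j\ell\le\epsilon$, the set $s_c(Z_j)$ is covered by $C\delta/(j\ell^2)$ intervals of length $\ell$. By (2.5), $|Z_j|\le C\delta\Lambda(\ell)/j$. As $d\ge2$,
$$\int_Zr^{d-1}dr\le\ell^d+C\delta\Lambda(\ell)\sum_{1\le j\le\epsilon/\ell}\ell\,(j\ell)^{d-2}\le C\delta\Lambda(\ell).$$
Integration over $e$ proves (2.7).

For (2.8), integrate (2.6) with $\delta=2\|u-v\|_t$. Then use (2.7) and the local integrability of $1/|\xi|$.

For (2.9) we compare the bonds $(x,x+\xi)$ and $(x',x'+\xi)$, as in [11]. They have the same critical stretch, so no regularity of $s_c$ is needed. The set of $\xi$ for which exactly one of them is a bond has measure at most $|(D-x)\triangle(D-x')|\le C\ell$. For the remaining $\xi$ we apply (2.6) and (2.7) with $\delta=2\omega_u(t,\ell)$. ∎

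### 4.3. Proof of Theorem 5

Choose $A$ with $\omega_{a_X}(T,\ell)\le A\ell^\gamma$ for $\ell\le1$, and let
$$V=\sup|v_0|+T(\sup|b|+C_0|D|).$$
Let $\mathcal K$ consist of the $u\in C([0,T]\times\bar D)$ that satisfy $u(0)=u_0$, are $V$-Lipschitz in time, and obey
$$\omega_u(t,\ell)\le W_\ell(t):=A\ell^\gamma\cosh\big(t\sqrt{L\Lambda(\ell)}\big)\quad\text{for all }t\text{ and }\ell\le1.$$
This set is closed and convex, and it contains $a_X$. Since $W_\ell(T)\to0$ as $\ell\to0$, it is compact by the Arzelà–Ascoli theorem.

Let $\mathcal Su=a_X+\mathcal IF(u)$. For $u\in\mathcal K$, (2.9) gives
$$\omega_{\mathcal Su}(t,\ell)\le A\ell^\gamma+L\Lambda(\ell)\,\mathcal IW_\ell(t)=W_\ell(t).$$
Thus $\mathcal S$ maps $\mathcal K$ into itself. It is continuous by (2.8), because $\Lambda(\ell)W_\ell(T)\to0$. Schauder's theorem gives a solution $u\in\mathcal K$, and (2.10) follows.

Let $v$ be any solution with data at uniform distance at most $\rho\ge0$. Redefine $v=u$ on the null set of points where its equation fails. By (2.8) and (2.2), applied to $\|u-v\|_t+\omega_u(T,\ell)$,
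$$\|u-v\|_T\le\big(C\rho+\omega_u(T,\ell)\big)\cosh\big(T\sqrt{L\Lambda(\ell)}\big)\le(\rho+\ell^\gamma)\Gamma(\ell).$$
For $\rho=0$, let $\ell\to0$ to get uniqueness. For $\rho>0$, take $\ell=\rho^{1/\gamma}$. ∎

## 5. Existence of a solution for generic data

From now on $s_c$ is constant and the force law is $\Phi_0$. A regular motion $u$ solves (2.1) with the data $X_u=(u(0),\dot u(0),\ddot u-F(u))$. We show that these solutions are stable and that their data are dense.

### 5.1. Stability of regular motions

Write
$$\mathcal D_\rho(u,v)(t)=\|F(u)(t)-F(v)(t)\|_{L^1}+\|\mu_u(t)-\mu_v(t)\|_{L^1(\mathcal B)}+M_v(t,\rho).$$

**Lemma 8.** *For each regular $u$ there is $K_u\ge1$ such that every motion $v$ satisfies*
$$\mathcal D_\rho(u,v)(t)\le K_u\Big(\rho+\int_D\sup_{\tau\le t}|u-v|\,dx\Big),\tag{5.1}$$
*and every $\rho$-solution $v$ for $X_u$ satisfies $\|u-v\|_Y\le K_u\rho$.*

*Proof.* Constants may depend on $u$. Suppose $r<r'$ and the points $x+re$, $x+r'e$ lie in the same piece, where $|e|=1$. The upper bound in (2.4) gives
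$$m_u(t,x,x+r'e)-m_u(t,x,x+re)\ge(R-R')(r'-r).$$
Summing over the pieces and using polar coordinates, we get
$$|\{y:(x,y)\in\mathcal B,\ |m_u(t,x,y)|\le\delta\}|\le C\delta.\tag{5.2}$$
By the lower bound in (2.4), the set $\{y:|z_u(t,x,y)|\le\delta\}$ meets each piece in a set of diameter at most $2\delta/R''$. Its measure is therefore at most $C\min(\delta^d,1)\le C\delta$, and $\int_D|z_u|^{-1}dy\le C$.

Let $w(t,x)=\sup_{\tau\le t}|u-v|(\tau,x)$. A bond with $\mu_u\ne\mu_v$, or one counted in $M_v(t,\rho)$, satisfies
$$\min(|m_u|,|z_u|)\le\rho+w(t,x)+w(t,y).$$
This condition is symmetric in $x$ and $y$. At the cost of a factor two we may restrict to $w(t,y)\le w(t,x)$. So these bonds have measure at most $C\int_D(\rho+2w)\,dx$.

On bonds that are intact in both motions,
$$|f_u-f_v|\le\big(w(t,x)+w(t,y)\big)\big(|\xi|^{-1}+2|z_u|^{-1}\big).$$
Integration proves (5.1).

If $v$ is a $\rho$-solution for $X_u$, then (2.3) and (5.1) give $\|w\|_{L^1}\le C\rho+C\mathcal I\|w\|_{L^1}$. We conclude by (2.2). ∎

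### 5.2. Density

**Lemma 9.** *Let $(u_0,v_0)$ be subcritical and $b\in L^2((0,T)\times D)$. There are regular motions $u$ with this initial state for which $\|\ddot u-F(u)-b\|_{L^2}$ is arbitrarily small.*

*Proof.* Let
$$\Psi_\kappa(p)=\min(|p|-1,s_c)\frac{p}{\max(|p|,\kappa)},\qquad\Psi_0(0)=0.$$
These maps are bounded by $C_0$ and are Lipschitz for $\kappa>0$. On intact bonds $\Psi_0=\Phi_0$.

*Step 1: one interval with frozen damage.* Divide $[0,T]$ into intervals $[t_k,t_{k+1}]$ of length $\sigma$. Suppose a deformation $\varphi=x+v$ has been constructed up to time $t_k$, and put $\mu^k=\mu_v(t_k)$. We claim that it can be continued in $L^2(D;H^2)$ to time $t_{k+1}$ so that the following two quantities are arbitrarily small on this interval: the measure of $\{(t,x,y):z_v=0\}$, and the $L^2$ norm of
$$\ddot\varphi-b-\int_D\mu^k\,\Psi_0(z_v/|\xi|)\,dy.\tag{5.3}$$

We choose small parameters $\lambda$, $h$, $\kappa$, in this order. On $[t_k+\lambda,t_{k+1}]$ let $\varphi=q_i(t)$ on $U_i$, where
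$$\ddot q_i=\sum_{j\ne i}|U_j|\,\mu_{ij}\,\Psi_\kappa\Big(\frac{q_j-q_i}{|x_j-x_i|}\Big)+P_hb|_{U_i}$$
and $\mu_{ij}$ is the mean of $\mu^k$ on $U_i\times U_j$. Draw the initial positions and velocities independently and uniformly from balls of radius $h$, centered at the cell means of $\varphi(t_k)+\lambda\dot\varphi(t_k)$ and $\dot\varphi(t_k)$.

The flow preserves Lebesgue measure in phase space. The trajectories stay in a bounded set that does not depend on $\kappa$. Call $t$ exceptional if $|q_j-q_i|\le\kappa|x_j-x_i|$ for some $i\ne j$. Each $t$ is then exceptional with probability at most $C_h\kappa^d$. Fix initial values for which the exceptional times have measure at most $C_h\kappa^dT$.

At all other times we may replace $\Psi_\kappa$ by $\Psi_0$, and $z_v=0$ only for pairs in the same cell. Uniformly in $z$,
$$\big|\mu_{ij}\Psi_0(z/|x_j-x_i|)-\mu^k\Psi_0(z/|\xi|)\big|\le C_0|\mu_{ij}-\mu^k|+Ch/|\xi|.$$
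Cell averages converge in $L^2$ and the forces are bounded. So on $[t_k+\lambda,t_{k+1}]$ both quantities tend to zero as $\kappa\to0$ and then $h\to0$.

On $[t_k,t_k+\lambda]$ let $\varphi$ be the cubic in $t$ that matches positions and velocities at both ends. For fixed $\lambda$, its acceleration tends to zero in $L^2$ as $h\to0$. The other terms of (5.3) are small in $L^2$ on this interval when $\lambda$ is small, and so is the length of the interval. This proves the claim.

*Step 2: releasing the damage.* Apply Step 1 successively, starting from $(u_0,v_0)$. Each bond breaks at most once, so
$$\sum_k\int_{t_k}^{t_{k+1}}|\mu_v(t)-\mu^k|\,dt\le\sigma.$$
Given $\eta>0$, we may therefore arrange that
$$\|\ddot v-F(v)-b\|_{L^2}\le\eta,\qquad|\{z_v=0\}|\le\eta.$$

On the first cubic interval, $\varphi$ is a step function plus $H_0(t)(x+u_0)+H_1(t)v_0$, with $0\le H_0\le1$ and $|H_1|\le\lambda$. At all later times it is a step function. For small $\lambda$, the motion $v$ thus satisfies the upper bound in (2.4) on a finite partition. That bound alone gives (5.2), so $m_v\ne0$ almost everywhere.

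*Step 3: a regular approximation.* For small $\nu>0$ the motion $p=u_0+\nu\sin(t/\nu)v_0$ is regular. Hence so is $u_h=p+P_h(v-p)$, for a new mesh size $h$. It has initial state $(u_0,v_0)$ and tends to $v$ in $L^2(D;H^2(0,T))$ as $h\to0$.

Along a subsequence, almost every trajectory converges uniformly. Then $f_{u_h}\to f_v$ almost everywhere outside $\{z_v=0\}$. By bounded convergence,
$$\limsup\|\ddot u_h-F(u_h)-b\|_{L^2}\le\eta+C\sqrt\eta.\qquad∎$$

### 5.3. Proof of Theorem 2

Define
$$\mathcal G=\bigcap_{n\ge1}\ \bigcup_{u\text{ regular}}\Big\{X\in\mathcal X:\|a_X-a_{X_u}\|_Y<\frac1{nK_u^2}\Big\}.$$
This is a $G_\delta$ set that contains every $X_u$. Lemma 9 gives (c). Since step functions are subcritical, $\mathcal G$ is dense.

Let $X\in\mathcal G$. Choose regular motions $u_n$ as in the definition, and write $K_n=K_{u_n}$. Let $v_j$ be $\rho_j$-solutions for $X$ with $\rho_j\to0$. For fixed $n$ and large $j$, the motion $v_j$ is a $1/(nK_n^2)$-solution for $X_{u_n}$. Lemma 8 gives
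$$\limsup_j\|v_j-u_n\|_Y\le\frac1{nK_n},\qquad\limsup_j\,\sup_t\mathcal D_{\rho_j}(u_n,v_j)\le\frac1n.\tag{5.4}$$

Each $u_j$ is a $1/j$-solution for $X$. So by (5.4) the sequence $u_j$ is Cauchy in $L^1(D;C[0,T])$, and its limit $u$ satisfies $\|u-u_n\|_Y\le1/(nK_n)$. By (5.1),
$$\sup_t\mathcal D_0(u_n,u)\le1/n.$$
Thus $M_u(t,0)=0$ and $F(u_n)\to F(u)$, so $u$ is a solution for $X$.

For a general sequence $v_j$, (5.4) and the triangle inequality give $\|v_j-u\|_Y\to0$ and $\sup_t\mathcal D_{\rho_j}(u,v_j)\to0$. With (2.3) this proves (b), since a change of data can be absorbed in $\rho_j$. Every solution is a $0$-solution, so uniqueness follows. ∎

## 6. Failure of existence and uniqueness

### 6.1. Two blocks joined by nearly parallel bonds

Fix $l<\epsilon/3$ and a small $r\le1$, and put $\vartheta=r/l$. Let
$$Q^+=(l-r,l)\times(0,r)^{d-1},\qquad Q^-=(-l,-l+r)\times(0,r)^{d-1}.$$
Write $Q=Q^-\cup Q^+$ and $\sigma(x)=l-|x_1|$. For small $l$, every body contains $Q$ after a translation. We also allow $D=Q$.

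The constants in $O(\vartheta)$ depend only on $s_c$. We take $\vartheta$ small and then $T'\le r$ small. Other constants may depend on $l$ and $r$.

Take any bounded data on $D\setminus Q$. On $Q^\pm$ we use a reference motion
$$\bar u(t,x)=c_*+s_cx\mp\theta(t,\sigma(x))\,e_1,$$
where $|\theta|\le r$ for $t\le r$ and $\theta(0,\cdot)$ is nondecreasing. The vector $c_*$ is so large that all bonds from $Q$ to $D\setminus Q$ are broken at time zero. Within each block, $\mp\theta(0,\sigma(x))$ is nondecreasing in $x_1$. Hence $|z_{\bar u}(0)|\ge R|\xi|$ there, and these bonds are also broken at time zero.

Only the cross bonds between $Q^-$ and $Q^+$ act on $Q$. Given a function $\bar\mu$ on the cross bonds, we prescribe on $Q$ the data
$$u_0=\bar u(0),\qquad v_0=\dot{\bar u}(0),\qquad b=\ddot{\bar u}-\int\bar\mu\,\Phi_0(z_{\bar u}/|\xi|)\,dy\quad(t\le r),$$
with $b=0$ afterwards. Integrals in $y$ run over the opposite block.

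Suppose $u=\bar u+w$ solves the equation on $Q$ with these data and a damage factor $\mu$. Then $|w|\le Ct^2\le r$ on $[0,T']$. Subtracting the two equations gives
$$\ddot w(x)=\int\mu\,K\,(w(y)-w(x))\,dy+g(x),\qquad g=\int(\mu-\bar\mu)\,\Phi_0(z_{\bar u}/|\xi|)\,dy.\tag{6.1}$$
Here $K$ is $|\xi|^{-1}$ times the mean of $\nabla\Phi_0$ on the segment from $z_{\bar u}/|\xi|$ to $z_u/|\xi|$. For $x\in Q^\pm$,
$$K=\frac{\nabla\Phi_0(Re_1)+O(\vartheta)}{2l},\qquad\nabla\Phi_0(Re_1)e_1=e_1,\qquad\Phi_0(z_{\bar u}/|\xi|)=\mp s_c(e_1+O(\vartheta)).\tag{6.2}$$

For $x\in Q^-$ and $y\in Q^+$ we have $z_{\bar u}=R\xi-\Theta e_1$, where $\Theta=\theta(t,\sigma(x))+\theta(t,\sigma(y))$. Therefore
$$R|\xi|-|z_u|=(1+O(\vartheta))\,\Theta-(e_1+O(\vartheta))\cdot(w(y)-w(x)).\tag{6.3}$$

### 6.2. Proof of Theorem 1(a)

We construct groups of bonds that touch the threshold at times decreasing to zero. Each group breaks if nothing has broken before, and survives otherwise.

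Let $t_k=2^{-k}r$ for $k\ge0$, and let $A_k^\pm=\{x\in Q^\pm:t_{k+1}\le\sigma(x)<t_k\}$. Take
$$\theta=(t-t_k)^2\ \text{ on }A_k^\pm,\qquad\bar\mu=1.$$
Suppose a solution $u$ exists on $[0,T']$. We may decrease $T'$. Both forces are bounded by $C_0r^d$, so $|w|\le C_0r^dt^2$.

For a cross bond between slices $j>k$ we have $t\le2|t-t_j|+|t-t_k|$. Hence $t^2\le5\Theta$, and also $\Theta>0$. Thus
$$R|\xi|-|z_u|\ge\Theta/2-10C_0r^d\,\Theta>0$$
for small $r$. Only the cross bonds in the groups $A_k^-\times A_k^+$ can break. Let $\beta_k(t)$ be the measure of the broken bonds in group $k$, and let $\beta=\sum_k\beta_k$. These functions are nondecreasing.

By (6.2),
$$\int_{Q^\pm}g=\pm s_c\beta\,(e_1+O(\vartheta)),\qquad\|g\|_{L^1(Q)}\le4s_c\beta.$$
For small $T'$, (6.1) and (2.2) give
$$\|w\|_{L^1(Q)}\le8s_c\,\mathcal I\beta,\qquad\int_{Q^\pm}w=\pm s_c\,\mathcal I\beta\,(e_1+O(\vartheta)).\tag{6.4}$$
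In the second formula, the term containing $K$ contributes at most $Ct^2\mathcal I\beta$ and has been absorbed.

Let $\tau_k$ be the largest $t\in[0,T']$ such that $\beta_k=0$ on $[0,t)$. Before $\tau_k$, almost every $x\in A_k^\pm$ has almost all of its cross bonds intact. For such $x$ we have $g=0$, and (6.1), (6.2) and (6.4) give
$$\Big|\ddot w(x)\pm\frac{s_c}{2l}\,\mathcal I\beta\,(e_1+O(\vartheta))\Big|\le C|w(x)|.$$
By (2.2), $|w(x)|\le C\mathcal I^2\beta$. For small $T'$ it follows that
$$w(x)=\mp\frac{s_c}{2l}\,\mathcal I^2\beta\,(e_1+O(\vartheta)).$$
All constants are independent of $k$. By (6.3), almost every bond of group $k$ satisfies
$$R|\xi|-|z_u(t)|\ge(t-t_k)^2+\frac{s_c}{2l}\,\mathcal I^2\beta(t)\qquad(0\le t\le\tau_k).\tag{6.5}$$

Suppose first that $\beta(t)=0$ for some $t>0$. By (6.4), $w=0$ on $[0,t]$. Choose $k$ with $t_k<t$. Then $|z_u(t_k)|=R|\xi|$ on group $k$, so this group is broken at time $t$. This is a contradiction.

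Suppose instead that $\beta(t)>0$ for all $t>0$. For each $k$, the right side of (6.5) has a positive minimum on $[0,T']$. The trajectories in $Q$ are uniformly Lipschitz. So if $\tau_k<T'$, group $k$ stays intact beyond $\tau_k$, which is impossible. Hence $\tau_k=T'$ for all $k$, and $\beta=0$ on $[0,T')$. This is again a contradiction.

Thus no solution exists. The data on $D\setminus Q$ were arbitrary bounded functions, and the data on $Q$ are bounded independently of $r$. Letting $r\to0$ proves density. ∎

### 6.3. Proof of Theorem 1(b)

Take zero data and zero motion on $D\setminus Q$. Let
$$\theta=\sigma^4-t^4/2,\qquad\bar\mu=\mu_{\bar u}.$$
Then $\bar u$ is a solution by construction. A cross bond is broken in $\bar u$ exactly when $\Theta=\sigma(x)^4+\sigma(y)^4-t^4\le0$. The broken cross bonds at $x$ have measure
$$\beta(t,x)=r^{d-1}\big(t^4-\sigma(x)^4\big)_+^{1/4}.$$
The integral defining $b$ has a smooth integrand and extends over $\sigma(y)>(t^4-\sigma(x)^4)_+^{1/4}$. So the data are $C^{0,1/4}$ on $Q$.

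Let $u=\bar u+w$ solve the equation with the same data and with $\mu=1$ on all cross bonds. Near $\bar u$ this is a Lipschitz differential equation in $L^\infty(Q)$, so $u$ exists for a short time. We show that no cross bond of $u$ reaches the threshold.

On $Q^\pm$ we have $g=\mp s_c\beta\,(e_1+O(\vartheta))$, and so $\|g\|_{L^1}\le Ct^2$. By (6.1) and (2.2), $\|w\|_{L^1}\le Ct^4$. Pointwise, (6.1) then gives
$$|w-\mathcal Ig|\le C\mathcal I|w|+Ct^6.$$
Another use of (2.2) yields $|w-\mathcal Ig|\le Ct^2\mathcal I\beta+Ct^6$. For small $t$, (6.3) becomes
$$R|\xi|-|z_u|\ge(1+O(\vartheta))\,\Theta+\frac{s_c}2\big(\mathcal I\beta(t,x)+\mathcal I\beta(t,y)\big)-Ct^6.$$

If $\min(\sigma(x),\sigma(y))\le0.9\,t$, the middle term is at least $ct^3$, while $\Theta\ge-t^4$. Otherwise $\Theta>0.3\,t^4$. In both cases the right side is positive on $[0,T']$ for small $T'$.

Hence $\mu_u=1$ on the cross bonds, and $u$ solves (2.1). It differs from $\bar u$, in which a set of cross bonds of positive measure is broken at every positive time. ∎

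Neither solution has a compressed intact bond, so both remain solutions for every $\kappa\in(0,1)$. In particular, Theorem 5 is false for constant $s_c$.

## 7. Conclusions

The Silling–Askari model admits neither an existence theorem nor a uniqueness theorem for all data. For generic data it has a unique solution, and both the meshfree scheme and the continuous relaxations converge to it. With a diffuse critical stretch and a cutoff at total compression, the Hölder space method of [11] extends to abrupt, irreversible failure for all Hölder data. The loss is a factor $\exp(C\sqrt{1+\log(1/h)})$ in the convergence rate.

The set $\mathcal G$ is large in the sense of category. We make no claim about its measure, and Theorem 6 carries no rate. We have not decided whether existence can also fail when bonds break only on exceeding the threshold. All estimates are for a fixed horizon.

## References

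[1] R. Balka, U. B. Darji and M. Elekes, *Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps*, arXiv:1408.2176.

[2] H. Bromley and R. Lipton, *A blended approach for evolving phase fields using peridynamics: Cyclic loading in quasi-brittle fracture*, arXiv:2603.12210.

[3] R. Catellier and M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl., 126 (2016).

[4] A. M. Davie, *Uniqueness of solutions of stochastic differential equations*, Int. Math. Res. Not. (2007).

[5] Q. Du, Y. Tao and X. Tian, *A peridynamic model of fracture mechanics with bond-breaking*, J. Elasticity, 132 (2018).

[6] E. Emmrich and D. Puhst, *A short note on modeling damage in peridynamics*, J. Elasticity, 123 (2016).

[7] J. M. Fraser and J. T. Hyde, *The Hausdorff dimension of graphs of prevalent continuous functions*, arXiv:1104.2206.

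[8] P. Gurevich, R. Shamin and S. Tikhomirov, *Reaction-diffusion equations with spatially distributed hysteresis*, arXiv:1205.3580.

[9] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc., 58 (1963).

[10] B. R. Hunt, T. Sauer and J. A. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc., 27 (1992).

[11] P. K. Jha and R. Lipton, *Numerical analysis of nonlocal fracture models in Hölder space*, SIAM J. Numer. Anal., 56 (2018).

[12] P. K. Jha and R. Lipton, *Numerical convergence of finite difference approximations for state based peridynamic fracture models*, arXiv:1805.00296.

[13] R. Lipton, *Cohesive dynamics and brittle fracture*, J. Elasticity, 124 (2016).

[14] R. Lipton and D. Bhattacharya, *Energy balance and damage for dynamic brittle fracture from a nonlocal formulation*, arXiv:2401.01861.

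[15] E. Miot, *A uniqueness criterion for unbounded solutions to the Vlasov–Poisson system*, Comm. Math. Phys., 346 (2016).

[16] J. D. Norton, *The dome: an unexpectedly simple failure of determinism*, Philos. Sci., 75 (2008).

[17] W. Orlicz, *Zur Theorie der Differentialgleichung $y'=f(x,y)$*, Bull. Acad. Polon. Sci. Sér. A (1932).

[18] L. Pflug, M. Stingl and M. Zetzmann, *On the convergence of the mesh-free discretization of a non-linear bond-based peridynamic model with a bond-breakage criterion*, arXiv:2610.13355.

[19] P. Seleson, P. R. Stinga and M. Vaughan, *Bond failure in peridynamics: Nonequivalence of critical stretch and critical energy density criteria*, arXiv:2602.12061.

[20] S. A. Silling, *Reformulation of elasticity theory for discontinuities and long-range forces*, J. Mech. Phys. Solids, 48 (2000).

[21] S. A. Silling and E. Askari, *A meshfree method based on the peridynamic model of solid mechanics*, Comput. Struct., 83 (2005).

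[22] S. Yablo, *Paradox without self-reference*, Analysis, 53 (1993).
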